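\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Geo}{\operatorname{Geo}}

\begin{document}
\title[Returns until a hazard for many particles]{Geometric law for returns until a hazard\\
in many-particle systems without mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

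\begin{abstract}
We consider $N$ independent copies of a stationary process with finitely many states and
study the returns of their occupation numbers to values away from equilibrium. Suppose that
the two-point correlations of one copy are nondegenerate and tend to zero, however slowly.
Then the number of returns to one macrostate before the first arrival at a neighbouring one
is asymptotically geometric as $N\to\infty$. Nothing is assumed about higher correlations
or entropy. If the correlations are $o(1/\log n)$, the returns form a Poisson process. For
particles moving along an arbitrary flow with continuously distributed speeds, ergodicity
suffices for the geometric law, while the exponential and Poisson laws hold if and only if
the one-particle time averages have variance $o(1/\log T)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

In a sequence of independent trials, let two disjoint events $U$ and $V$ have small
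probabilities $p_U$ and $p_V$. On the time scale $1/(p_U+p_V)$ their occurrences are close
to a Poisson process. The number of occurrences of $U$ before the first occurrence of $V$,
the hazard, is geometric with the parameter $p_V/(p_U+p_V)$. A basic question about
recurrence is how much of the independence these two laws really need.

The geometric law was proved under $\psi$-mixing in \cite{KR}. Kifer and Yang \cite{KY}
proved it under $\phi$-mixing, with an exponential rate for typical cylinders and a
polynomial rate for balls. Exponential and Poisson laws are known under $\alpha$- and
$\phi$-mixing \cite{AS,HP}, for systems with Young towers \cite{CC,PS}, and for various
products \cite{Au}. The mixing conditions there make the whole past almost independent of
the distant future.

We consider here the situation in which the recurrence problem first arose, that of Zermelo
and Boltzmann. A large number $N$ of noninteracting particles follow the same dynamics. The
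one-particle space is divided into finitely many cells, and a macrostate lists the numbers
of particles in them. A macrostate away from equilibrium has an exponentially small
probability. For the Ehrenfest urn, where the particles are Markov chains, the limit laws
of recurrence times were found by Bellman and Harris \cite{BH}. For the deterministic free
gas, Beck \cite{Bec} and De Bi\`evre and Parris \cite{DP} studied the persistence of
equilibrium over very long times.

We show that in this situation neither law needs a mixing condition on $\sigma$-algebras,
and that the geometric law is the more universal of the two.
\begin{itemize}
\item Apart from a nondegeneracy condition, which is automatic for two cells, the geometric
law for neighbouring macrostates needs only that the two-point correlations of the cells
tend to zero (Theorem \ref{thm1}).
\item If these correlations are $o(1/\log n)$, the Poisson and geometric laws hold for
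general sets of macrostates (Theorem \ref{thm2}).
\item For flows run at random speeds, the geometric law follows from the ergodic theorem
for one particle. The Poisson law is \emph{equivalent} to a logarithmic rate in that theorem
(Theorem \ref{thm3}).
\end{itemize}
The results cover systems of zero entropy, and integrable systems whose triple correlations
do not decay at all. They concern the limit of many independent particles. They do not
decide the Poisson law for shrinking balls in one fixed system of zero entropy.

The closest earlier results rely on a special structure which determines all correlations.
For Gaussian sequences the rate $o(1/\log n)$ is Berman's condition \cite{Ber}, shown to be
sharp in \cite{MY}. For random linear codes, Hao, Huang, Livshyts and Tikhomirov
\cite{HHLT} proved that the least of the codeword weights behaves as if nonproportional
codewords were independent, by estimating high moments through linear algebra. Here the
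correlations of order three and higher are unknown.

Our method is to set aside $K$ particles. The other $N-K$ produce candidate times, and the
$K$ particles decide which candidates are returns. The main step, Proposition
\ref{prop4.2}, shows that a particle has \emph{jointly} independent states at the candidate
times. Indeed, given $k$ candidates, Bessel's inequality leaves only boundedly many others
which can depend on them, and an anticoncentration estimate shows that those are unlikely
to be selected. So the returns are an independent thinning of the candidates, and only its
intensity remains to be found. The idea of identifying an extremal process by varying a
small part of the randomness comes from \cite{Li,RA,BL}. That sparse thinnings have mixed
Poisson limits is classical \cite{Ka}, and a related thinning, obtained from positive
entropy, underlies the law of series \cite{DL}.

Section \ref{sec2} contains the statements and Section \ref{sec3} the auxiliary lemmas. The
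thinning is constructed in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} treat
discrete and continuous time, and Section \ref{sec7} gives examples.

\section{Preliminaries and main results}\label{sec2}

\subsection{Symbolic setup}
Let $\xi=(\xi_t)$, with $t\in\bbZ$ or $t\in\bbR$, be a stationary process with values in a
set $\cA$ of $m\ge2$ letters, and let $\mu_b=P\{\xi_0=b\}>0$. For instance, $\xi_t$ may be
the cell which contains $T^tx$. In continuous time the paths are right continuous with
finitely many jumps on bounded intervals. Thus the probability $\eta(h)$ of a jump in
$(0,h]$ tends to $0$ with $h$. In discrete time we put $\eta=0$. Set
\[
\varrho(t)=\max_{b,c\in\cA}\Big|\frac{P\{\xi_0=b,\ \xi_t=c\}}{\mu_b\mu_c}-1\Big|.
\]
We use the following two assumptions.

\medskip\noindent\textbf{A1. Decay of two-point correlations.} $\varrho(t)\to0$ as $t\to\infty$.

\medskip\noindent\textbf{A2. Nondegeneracy.} If $t>0$ and $g(\xi_0)=g'(\xi_t)$ a.s., then
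the function $g$ is constant.

\medskip
Assumption A2 only serves to exclude clusters of returns. It holds if all two-point
probabilities are positive. For $m=2$ it follows from A1, since its failure would give
$\xi_{2kt}=\xi_0$ for all $k$.

Let $\xi^1,\dots,\xi^N$ be independent copies of $\xi$, called particles. Their
\emph{macrostate} at time $t$ is the vector
\[
Y_t=\big(\#\{i\le N:\ \xi^i_t=b\}\big)_{b\in\cA}.
\]
Denote by $\cT_N$ the set of its possible values and by $P_N$ its law. Vectors are measured
in the maximum norm. Let $\Delta$ be the set of probability vectors $q\ne\mu$ on $\cA$ with
positive entries. A sequence of nonempty sets $W_N\subset\cT_N$ is \emph{admissible} if, for
large $N$, the sets $W_N/N$ lie in one compact set $Q\subset\Delta$. In continuous time we
also require that $W_N$ be a single macrostate. The \emph{return times} are
\[
\tau_0=0,\qquad \tau_{j+1}=\min\{t\ge\tau_j+1:\ Y_t\in W_N\}.
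\]
They are a.s.\ finite under A1, because the averages of $\bbI_{W_N}(Y_n)$ then tend to
$P_N(W_N)>0$.

We write $\cL$ for the law of a random variable, $d_{TV}$ for the total variation distance,
and $\Geo(\rho)\{k\}=\rho(1-\rho)^k$, $k\ge0$. An event holds \emph{w.h.p.} if its
probability tends to $1$ as $N\to\infty$.

\subsection{Discrete time}
Let $W_N$ be the union of disjoint nonempty sets $U_N$ and $V_N$. The number of returns
until the hazard is
\[
\Sigma_N=\sum_{n=0}^{\tau_V-1}\bbI_{U_N}(Y_n),\qquad \tau_V=\min\{n\ge1:\ Y_n\in V_N\}.
\]
Put $r_N=P_N(W_N)$ and $\rho_N=P_N(V_N)/r_N$.

\begin{theorem}\label{thm1}
Assume A1 and A2, and let $W_N$ be admissible sets of bounded diameter. Then for every $J$,
\[
d_{TV}\big(\cL(Y_{\tau_1},\dots,Y_{\tau_J}),\ P_N(\,\cdot\,|W_N)^{\otimes J}\big)\to0
\quad\text{as }N\to\infty.
\]
In particular, $d_{TV}(\cL(\Sigma_N),\Geo(\rho_N))\to0$.
\end{theorem}

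\begin{theorem}\label{thm2}
Assume A1 and A2, and let $W_N$ be any admissible sets.

(i) For $t>0$, every limit law of $\#\{j\ge1:\ r_N\tau_j\le t\}$ is a mixture of Poisson
laws, and $\liminf_NP\{r_N\tau_1>t\}\ge e^{-t}$.

(ii) Suppose that $\varrho(n)\log n\to0$ and $\rho_N\to\rho\in(0,1)$. Then the returns to
$U_N$ and to $V_N$, with time multiplied by $r_N$, converge in law to independent Poisson
processes of rates $1-\rho$ and $\rho$. In particular, $\cL(\Sigma_N)\to\Geo(\rho)$.
\end{theorem}

\subsection{Flows}
Let $(\zeta_s)_{s\in\bbR}$ be a stationary right continuous process with values $0$ and $1$,
and let $p=P\{\zeta_0=1\}\in(0,1)$. It records whether a particle which moves along a
measure preserving flow at unit speed lies in a given region. We assume that its number of
jumps in $(0,1]$ has a finite second moment. Put
\[
v(T)=\Var\Big(\frac1T\int_0^T\zeta_s\,ds\Big).
\]
If the flow is ergodic then $v(T)\to0$. Let the speed $\omega>0$ be independent of $\zeta$,
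with $\bbE\omega^2<\infty$ and a density of bounded variation, for instance the Maxwell
density. Set $\xi_t=\zeta_{\omega t}$, and let $\kappa$ be the mean number of jumps of $\xi$
from $1$ to $0$ per unit time.

We now identify $Y_t$ with the number of particles in the region. Let $W_N=\{\theta\}$,
where $\theta=\theta_N$ and $\theta/N\to a\in(p,1)$. The $j$-th fluctuation starts at
$\tau_j$ and has the \emph{height} $h_j=\max_{[\tau_j,\tau_j+1]}Y-\theta$. Put
\[
\chi=\frac{p(1-a)}{a(1-p)},\qquad
r_N=\kappa N\,\frac{a-p}{p(1-p)}\binom N\theta p^\theta(1-p)^{N-\theta}.
\]

\begin{theorem}\label{thm3}
Assume that $v(T)\to0$ as $T\to\infty$.

(i) The heights $h_1,h_2,\dots$ converge in law to independent $\Geo(1-\chi)$ variables.
Hence, for $h\ge1$, the number of fluctuations before the first one which reaches $\theta+h$
converges in law to $\Geo(\chi^h)$.

(ii) The following statements are equivalent:
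\begin{itemize}
\item[(a)] $v(T)\log T\to0$;
\item[(b)] the points $r_N\tau_j$, $j\ge1$, converge in law to a Poisson process of rate $1$;
\item[(c)] $P\{r_N\tau_1>t\}\to e^{-t}$ for all $t>0$.
\end{itemize}
\end{theorem}

\section{Some auxiliary lemmas}\label{sec3}

In Sections \ref{sec3} and \ref{sec4} we assume A1 and A2, and time may be discrete or
continuous. The sets $W_N$ are admissible, and $Q'\subset\Delta$ is a fixed compact
neighbourhood of $Q$. Put
\[
D(q)=\sum_bq_b\log\frac{q_b}{\mu_b},\qquad \lambda_q(b)=\log\frac{q_b}{\mu_b},\qquad
I_N=\min_{u\in W_N}D(u/N).
\]
We use the standard bounds (see \cite[Chapter 11]{CT})
\begin{equation}\label{types}
(N+1)^{-m}e^{-ND(u/N)}\le P_N(u)\le e^{-ND(u/N)},\qquad |\cT_N|\le(N+1)^m.
\end{equation}

\begin{lemma}\label{lem3.1}
For each $\delta>0$ there is $c>0$ such that, if $t\ge\delta$ and $q=u/N$, $q'=u'/N$ lie in
$Q'$, then
\[
P\{Y_0=u,\ Y_t=u'\}\le\exp\big(-N(\tfrac12D(q)+\tfrac12D(q')+c)\big).
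\]
\end{lemma}

\begin{proof}
Let $g=q/\mu$ and $g'=q'/\mu$. On the event in question the product of the variables
$(g(\xi_0^i)g'(\xi^i_t))^{1/2}$ equals $e^{N(D(q)+D(q'))/2}$. By Markov's inequality it
suffices to bound $\bbE(g(\xi_0)g'(\xi_t))^{1/2}$ away from $1$. This expectation is less
than $1$ by the Cauchy--Schwarz inequality and A2, and it is continuous in $(q,q',t)$. As
$t\to\infty$ it tends uniformly to $\sum_b\sqrt{q_b\mu_b}\,\sum_b\sqrt{q'_b\mu_b}<1$.
Compactness completes the proof.
\end{proof}

Without a rate in A1 a second moment computation does not locate the first return. The next
lemma bounds it on the exponential scale.

\begin{lemma}\label{lem3.2}
For all $J$ and $\gamma>0$, w.h.p.\ $\tau_J\le e^{N(I_N+\gamma)}$.
\end{lemma}

\begin{proof}
Take $u\in W_N$ with $D(u/N)=I_N$. List the numbers $i/u_b$, $1\le i\le u_b$, $b\in\cA$, in
nondecreasing order and record their letters. In the resulting word, each subword of length
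$\ell$ has letter counts within $2m+2$ of $\ell u/N$. Cut the word into blocks of lengths
$\ell_i\in[B,2B]$, $i\le n$, with letter counts $e_i$, so that $\sum e_i=u$. Divide the
particles into groups of the sizes $\ell_i$. By \eqref{types} we can fix $B$ so large that
all $e_i$ have positive entries and
\begin{equation}\label{block}
\min\big(\tfrac12P_{\ell_i}(e),\ (\ell_i+1)^{-m}\big)\ge e^{-\ell_i(I_N+\gamma/2)}
\end{equation}
whenever $e$ is obtained from $e_i$ by changing at most one letter.

Let $\Theta_0$ be the set of multiples of $N$ in $[N,e^{N(I_N+\gamma)}]$. We inspect the
groups in turn and choose $\Theta_i\subset\Theta_{i-1}$ so that group $i$ has the same
macrostate $f_i$ at all times in $\Theta_i$. Let $d_i=\sum_{l\le i}(f_l-e_l)$ be the
accumulated error. If $d_{i-1}=0$, the \emph{desired} macrostate of group $i$ is $e_i$.
Otherwise it is $e_i$ with one letter at which $d_{i-1}$ is positive replaced by a letter at
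which $d_{i-1}$ is negative. Step $i$ \emph{succeeds} if the frequency of the desired
macrostate on $\Theta_{i-1}$ is at least half its probability, and then $f_i$ is this
macrostate. If the step fails, $f_i$ is a most frequent macrostate. In both cases $\Theta_i$
consists of all times in $\Theta_{i-1}$ at which $f_i$ occurs. By \eqref{block},
$|\Theta_i|\ge e^{\gamma N/2}/2N$ for all $i$.

Group $i$ is independent of the earlier ones. By Chebyshev's inequality, the conditional
probability that step $i$ fails is at most
\[
\alpha_N=C_B\big(Ne^{-\gamma N/2}+\sup\nolimits_{t\ge N}\varrho(t)\big)\to0.
\]
Let $x_i$ be the sum of the positive entries of $d_i$. A success gives
$x_i=\max(x_{i-1}-1,0)$, and a failure gives $x_i\le x_{i-1}+2B$. Suppose that $x_n>0$, and
let $n-j$ be the last index at which $x$ vanishes. Then at least $j/(2B+1)$ of the last $j$
steps failed. Hence
\[
P\{x_n>0\}\le\sum_{j\ge1}2^j\alpha_N^{j/(2B+1)}\to0.
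\]
If $x_n=0$ then $Y_t=u$ for all $t\in\Theta_n$, and the lemma follows.
\end{proof}

By a diagonal argument there are $T_N$ with $\log T_N=NI_N+o(N)$ such that, for each $J$,
w.h.p.\ $\tau_J\le T_N/2$. We may also assume that $T_N\ge e^{NI_N+\sqrt N}$.

\begin{lemma}\label{lem3.3}
There are $\delta_N\to0$ such that w.h.p.\ any two times $s<t$ in $[0,T_N]$ with
$Y_s,Y_t\in W_N$ satisfy $t-s\le\delta_N$ or $t-s\ge1/\delta_N$.
\end{lemma}

\begin{proof}
It suffices to exclude $\delta\le t-s\le1/\delta$ for each fixed $\delta>0$. In discrete time
there are $O(T_N)$ such pairs, and by Lemma \ref{lem3.1} each has probability at most
$(N+1)^{2m}e^{-N(I_N+c)}$.

In continuous time take $c$ from Lemma \ref{lem3.1} for $\delta/2$. Choose $\ve>0$ so that
moving a point of $Q$ by at most $\ve$ keeps it in $Q'$ and changes $D$ by at most $c/2$.
Divide time into intervals of length $h<\delta/2$. The probability that more than $\ve N$
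particles jump in a given interval is at most $2^N\eta(h)^{\ve N}$. For small $h$, w.h.p.\
this happens in no interval before $T_N$. Then a pair $s,t$ as above produces two grid
times, at a distance between $\delta/2$ and $1/\delta+h$, at which $Y/N$ is within $\ve$ of
$W_N/N$. The probability of this is $O(T_N)(N+1)^{2m}e^{-N(I_N+c/2)}\to0$.
\end{proof}

We measure the dependence of one particle at several times by the deterministic function
\[
\beta(s_1,\dots,s_k)=d_{TV}\big(\cL(\xi_{s_1},\dots,\xi_{s_k}),\ \mu^{\otimes k}\big).
\]
Note that $\beta(s,t)\le\varrho(|t-s|)$.

\begin{lemma}\label{lem3.4}
For all $k$ and $\ve>0$ there are $\alpha>0$ and $C_1$ with the following property. If
$\beta(s_1,\dots,s_k)\le\ve/2$ and $\beta(t_i,t_{i'})\le\alpha$ for $i\ne i'$, then
$\beta(s_1,\dots,s_k,t_i)>\ve$ for at most $C_1$ indices $i$.
\end{lemma}

\begin{proof}
Put $\gamma=\ve m^{-k-1}$ and $\alpha=\gamma^2/2$. For each such index there are
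$w\in\cA^k$ and $b\in\cA$ for which the events $\{(\xi_{s_1},\dots,\xi_{s_k})=w\}$ and
$\{\xi_{t_i}=b\}$ have covariance at least $\gamma$ in absolute value. Suppose that $n$
indices share $w$, $b$ and the sign of this covariance. Summing over them and using the
Cauchy--Schwarz inequality, we get $n^2\gamma^2\le n+n^2\alpha$. So $n\le2\gamma^{-2}$, and
we can take $C_1=4m^{k+1}\gamma^{-2}$.
\end{proof}

\begin{lemma}\label{lem3.5}
For every $k$ there are $C_2$, independent of $K$, and numbers $\alpha_K>0$ with the
following property. Let $Z_t$ be the macrostate of $K$ particles. Suppose that
$\beta(s_1,\dots,s_k)\le\alpha_K$ and $\beta(s_l,t)\le\alpha_K$ for all $l$. If $q\in Q'$,
$e_l\in\cT_K\cap KQ'$ and $A$ is an interval, then
\[
P\{Z_{s_l}=e_l\text{ for }l\le k,\ \langle\lambda_q,Z_t\rangle\in A\}
\le C_2\frac{1+|A|}{\sqrt K}\prod_{l\le k}P_K(e_l).
\]
\end{lemma}

\begin{proof}
The left side depends only on the law $\pi$ of $(\xi_{s_1},\dots,\xi_{s_k},\xi_t)$. Suppose
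first that, under $\pi$, the first $k$ coordinates are independent and the last one is
independent of each of them separately.

For $x\in\cA^{k+1}$ let $X(x)\in\bbR^d$, $d=k(m-1)+1$, consist of the indicators of $m-1$
letters at each of the first $k$ coordinates and of the number $\lambda_q(x_{k+1})$. The
covariance matrix of $X$ under $\pi$ is block diagonal. Since $\lambda_q$ is not constant,
this matrix is positive definite, uniformly in $q\in Q'$.

Put $q^l=e_l/K$ and $\tilde\pi(x)=\pi(x)\prod_{l\le k}q^l_{x_l}/\mu_{x_l}$. This is a
probability measure and $\tilde\pi\ge c\pi$, so the covariance matrix of $X$ under
$\tilde\pi$ is also uniformly positive definite. As $X$ is bounded, its characteristic
function $\varphi$ under $\tilde\pi$ satisfies $|\varphi(y)|\le e^{-c|y|^2}$ for $|y|\le c$.
Esseen's inequality \cite{Es} states that a sum of $K$ independent copies of $X$ lies in a
given unit cube with probability at most $C\int_{|y|\le c}|\varphi(y)|^Kdy$. So under
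$\tilde\pi^{\otimes K}$ the event in the lemma has probability at most $C(1+|A|)K^{-d/2}$.

By Stirling's formula, the event $\{Z_{s_l}=e_l,\ l\le k\}$ has probability at least
$cK^{-(d-1)/2}$ under $\tilde\pi^{\otimes K}$. The density of $\tilde\pi^{\otimes K}$ with
respect to $\pi^{\otimes K}$ is constant on this event. So both measures give the same
conditional probability, which is at most $C(1+|A|)K^{-1/2}$.

In general, by compactness, $\pi$ is as close as we wish to a law of the above kind when
$\alpha_K$ is small. For fixed $K$ the right side of the claimed inequality is bounded away
from zero. So the inequality persists after doubling the constant.
\end{proof}

\section{Independence at the return times}\label{sec4}

Fix $J$ and $\ve>0$, and put $L=\max(2J,5/\ve)$. We take $K$ large in terms of these
numbers, and then let $N\to\infty$. Constants $C$ do not depend on $K$ or $N$.

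Write $Y=Y'+Z$, where $Y'$ is the macrostate of the first $N-K$ particles and $Z$ is that of
the last $K$. Let $\cG$ be the $\sigma$-algebra generated by the first $N-K$ particles. The
sets
\[
W'_N=\{u\in\cT_{N-K}:\ u+e\in W_N\text{ for some }e\in\cT_K\}
\]
satisfy $W_N'/(N-K)\subset Q'$ for large $N$. In continuous time they are no longer
singletons, but they have bounded diameter. \emph{In this section we call such sequences
admissible too}; Section \ref{sec3} made no use of the size of $W_N$. With this convention
$W_N'$ is admissible whenever $W_N$ is.

Let $\sigma_1<\sigma_2<\cdots$ be the return times of $Y'$ to $W_N'$, and let $\delta_N$ be
given by Lemma \ref{lem3.3} for $W'_N$. Define
\begin{gather*}
q_i=Y'_{\sigma_i}/(N-K),\qquad
F_i=\{e\in\cT_K:\ Y'_t+e\in W_N\text{ for some }t\in[\sigma_i,\sigma_i+\delta_N]\},\\
E_i=\{e\in F_i:\ |e-Kq_i|\le K^{3/5}\},\qquad p_i=P_K(E_i).
\end{gather*}
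Put $n=\lceil L(\min_b\mu_b)^{-K}\rceil$. Let $n_*$ be the first index $i\le n$ with
$p_1+\dots+p_i\ge L$, and let $n_*=n$ if there is none. All these objects are
$\cG$-measurable. For large $K$ and $N$ we have $E_i\subset KQ'$, and $\mu\notin Q'$. So
\begin{equation}\label{small}
p_i\le C/K,\qquad \sum_{i\le n_*}p_i\le L+1.
\end{equation}
An index $i\le n_*$ is \emph{selected} if $Z_{\sigma_i}\in E_i$.

\begin{lemma}\label{lem4.1}
For large $K$ and all sufficiently large $N$, the following holds with probability at least
$1-4\ve$. There are at least $J$ selected indices. If $i$ is the $j$-th of them, $j\le J$,
then $\tau_j\in[\sigma_i,\sigma_i+\delta_N]$, the process $Z$ is constant on this interval,
and $|Z_{\sigma_i}-Kq_i|\le\frac12K^{3/5}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem3.3}, w.h.p.\ the times $\sigma_1,\dots,\sigma_{n+1}$ are at least
$1/\delta_N$ apart, and each $t\in[1,\sigma_{n+1})$ with $Y'_t\in W'_N$ lies in one of the
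intervals $[\sigma_i,\sigma_i+\delta_N]$. Since $Z$ is independent of $\cG$, it is constant
on each of these $n$ intervals except with probability $nK\eta(\delta_N)\to0$. Now
$Y_t\in W_N$ implies $Y'_t\in W_N'$. So w.h.p.\ the returns $\tau_j<\sigma_{n+1}$ correspond
one to one to the indices $i\le n$ with $Z_{\sigma_i}\in F_i$.

Given $\cG$, the events $\{Z_{\sigma_i}\in F_i\}$, $i\le n$, have probabilities with sum at
least $L$, because each $F_i$ is nonempty. Their covariances are at most
$K\beta(\sigma_i,\sigma_{i'})$, which is $o(1)$ w.h.p. By Chebyshev's inequality, fewer than
$J$ of them occur with probability at most $4/L+o(1)<\ve$. In the same way, the probability
that $n_*<n$ and fewer than $J$ indices are selected is less than $\ve$.

The variables $\tau_j$ and $Y_{\tau_j}$ do not change when the particles are permuted. So,
given $Y_{\tau_j}$, the vector $Z_{\tau_j}$ counts the letters in a sample of size $K$ drawn
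without replacement. Each of its entries has variance at most $K$, whence
\[
P\{|Z_{\tau_j}-KY_{\tau_j}/N|>\tfrac13K^{3/5}\text{ for some }j\le J\}\le9mJK^{-1/5}<\ve.
\]
For the index $i$ corresponding to $\tau_j$ we have $|Y_{\tau_j}/N-q_i|=O(K/N)$; in
continuous time this uses the bounded diameter. So the first $J$ indices with
$Z_{\sigma_i}\in F_i$ satisfy the last inequality of the lemma, and they are the first $J$
indices with $Z_{\sigma_i}\in E_i$.
\end{proof}

\begin{proposition}\label{prop4.2}
For every admissible sequence and all $j_1<\dots<j_k$,
\[
\beta(\tau_{j_1},\dots,\tau_{j_k})\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$, for all admissible sequences at once. The case $k=1$ is trivial,
and $k=2$ follows from Lemma \ref{lem3.3} and A1. Assume the statement for some $k\ge2$, and
make the above construction with $J\ge j_{k+1}$. By the hypothesis applied to $W_N'$, the
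values of $\beta$ on all pairs and all $k$-tuples of distinct times among
$\sigma_1,\dots,\sigma_n$ tend to zero in probability. So on a $\cG$-measurable event which
holds w.h.p., Lemmas \ref{lem3.4} and \ref{lem3.5} apply to these times. We work on this
event, conditionally on $\cG$.

First we show that almost all the mass of $E_i$ lies in a thin slab. Let $P_K^q$ be the
multinomial law with the vector $q$ in place of $\mu$. Then
\[
P_K(e)=P^{q}_K(e)\,e^{-\langle\lambda_q,e\rangle}.
\]
By \eqref{types} with $q_i$ in place of $\mu$, we have $P_K^{q_i}(e)\ge\exp(-CK^{1/5})$ for
$e\in E_i$. For nonempty $E_i$ put
\[
a_i=\min_{e\in E_i}\langle\lambda_{q_i},e\rangle,\qquad
E_i^*=\{e\in E_i:\ \langle\lambda_{q_i},e\rangle\le a_i+K^{1/4}\}.
\]
Then $p_i\ge\exp(-a_i-CK^{1/5})$, while $P_K(E_i\setminus E_i^*)\le\exp(-a_i-K^{1/4})$. By
\eqref{small}, the probability that $Z_{\sigma_i}\in E_i\setminus E_i^*$ for some $i\le n_*$
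is at most
\begin{equation}\label{err1}
(L+1)\exp(CK^{1/5}-K^{1/4}).
\end{equation}

Call a tuple of distinct indices $i_1,\dots,i_{k+1}\le n_*$ \emph{bad} if
$\beta(\sigma_{i_1},\dots,\sigma_{i_{k+1}})>\ve$. By Lemma \ref{lem3.4}, each
$(i_1,\dots,i_k)$ has at most $C_1$ bad extensions. By Lemma \ref{lem3.5}, for each of them
\[
P\{Z_{\sigma_{i_l}}\in E_{i_l}\text{ for }l\le k,\ Z_{\sigma_{i_{k+1}}}\in E^*_{i_{k+1}}\mid\cG\}
\le2C_2K^{-1/4}p_{i_1}\cdots p_{i_k}.
\]
The sum of these probabilities over all bad tuples is at most
\begin{equation}\label{err2}
2C_1C_2(L+1)^kK^{-1/4}.
\end{equation}
For large $K$ both \eqref{err1} and \eqref{err2} are less than $\ve$. So the selected indices
contain a bad tuple with probability at most $2\ve+o(1)$.

Moving each of $k+1$ times by at most $\delta_N$ changes $\beta$ by at most
$(k+1)\eta(\delta_N)$. Lemma \ref{lem4.1} now gives
$\limsup_NP\{\beta(\tau_{j_1},\dots,\tau_{j_{k+1}})>2\ve\}\le6\ve$, and $\ve$ is arbitrary.
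\end{proof}

\begin{corollary}\label{cor4.3}
For fixed $K$, the total variation distance between the conditional law of
$(Z_{\sigma_1},\dots,Z_{\sigma_n})$ given $\cG$ and $P_K^{\otimes n}$ tends to zero in
probability.
\end{corollary}

\begin{proof}
This distance is at most $K\beta(\sigma_1,\dots,\sigma_n)$. Apply Proposition \ref{prop4.2}
to $W_N'$.
\end{proof}

Let $r_N\to0$. For a bounded interval $A\subset[0,\infty)$ and $B\subset W_N$ put
\[
S_N(A,B)=\#\{j\ge1:\ r_N\tau_j\in A,\ Y_{\tau_j}\in B\},\qquad S_N(A)=S_N(A,W_N).
\]
Let $\mathbf S_N$ be the vector of these counts, where $A$ runs over finitely many disjoint
intervals. In discrete time $B$ runs over $U_N$ and $V_N$, and in continuous time $B=W_N$.

\begin{proposition}\label{prop4.4}
Suppose that for every $A$ the count $S_N(A)$ coincides w.h.p.\ with a nonnegative variable
of mean at most $|A|+o(1)$. Let $G_N$ be tight real variables which, for each $K$, differ
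from $\cG$-measurable ones by $o(1)$ in probability. Then $(\mathbf S_N,G_N)$ is tight. Each
limit $(\mathbf S,G)$ can be realized together with a random vector $\Lambda$ so that, given
$\Lambda$ and $G$, the entries of $\mathbf S$ are independent Poisson variables whose means
are the entries of $\Lambda$.
\end{proposition}

\begin{proof}
Tightness is clear. Choose $J$ so that, with probability at least $1-\ve$, the point
$r_N(\tau_J-1)$ lies to the right of all the intervals. The hypothesis, applied to short
intervals, shows that w.h.p.\ no point $r_N\tau_j$ lies within $r_N$ of their endpoints. By
Lemma \ref{lem4.1}, except with probability $5\ve+o(1)$, each $S_N(A,B)$ equals the number of
selected $i$ with $r_N\sigma_i\in A$ and, in discrete time,
$Y'_{\sigma_i}+Z_{\sigma_i}\in B$.

By Corollary \ref{cor4.3} we may treat the $Z_{\sigma_i}$ as independent given $\cG$. A
Bernoulli variable of mean $p_i$ can be coupled with a Poisson variable of the same mean
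with error probability at most $p_i^2$. So the above numbers can be replaced by conditionally
independent Poisson variables with $\cG$-measurable means. By \eqref{small} the error is at
most $\sum_{i\le n_*}p_i^2\le C(L+1)/K$.

Letting $K\to\infty$ and $\ve\to0$, we see that the L\'evy--Prokhorov distance from
$\cL(\mathbf S_N,G_N)$ to the set of laws of the asserted form tends to zero. Tightness of
the approximating Poisson variables implies tightness of their means. The Poisson law depends
continuously on its mean, so the asserted form passes to the limit.
\end{proof}

We record two consequences. Consider one entry of $\mathbf S_N$, with limit $S$ and
conditional mean $\Lambda$. Suppose that it coincides w.h.p.\ with a nonnegative integer
variable $S_N'$, and that $\bbE S_N'\to x$. By Fatou's lemma $\bbE\Lambda\le x$, and so by
Jensen's inequality
\begin{equation}\label{jensen}
P\{S=0\}=\bbE e^{-\Lambda}\ge e^{-x},\quad\text{with equality only if }\Lambda=x\text{ a.s.}
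\end{equation}
Moreover,
\begin{equation}\label{second}
\limsup_N\bbE S'_N(S'_N-1)\le x^2\quad\text{implies}\quad\Lambda=x\text{ a.s.}
\end{equation}
Indeed, in that case uniform integrability gives $\bbE\Lambda=x$, and Fatou's lemma gives
$\bbE\Lambda^2=\bbE S(S-1)\le x^2$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Call $i\le n_*$ \emph{inner} if $E_i=W_N-Y'_{\sigma_i}$. This property is $\cG$-measurable.
For large $K$ the diameter of $W_N$ is less than $\frac12K^{3/5}$. So on the event of Lemma
\ref{lem4.1} the first $J$ selected indices are inner.

Let $i$ be inner and $u,u'\in W_N$. The vector $u'-u$ is bounded and its entries have sum
zero. By the multinomial formula, both ratios
\[
\frac{P_N(u')}{P_N(u)}\qquad\text{and}\qquad
\frac{P_K(u'-Y'_{\sigma_i})}{P_K(u-Y'_{\sigma_i})}
\]
equal $(1+O(K^{-2/5}))\exp(-\langle\lambda_{q_i},u'-u\rangle)$ for large $N$. So the law of
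$Y'_{\sigma_i}+Z_{\sigma_i}$, given $\cG$ and given that $i$ is selected, is within
$CK^{-2/5}$ of $P_N(\,\cdot\,|W_N)$.

List the values $Y'_{\sigma_i}+Z_{\sigma_i}$ at the first $J$ selected inner indices. If
there are fewer than $J$, complete the list by independent samples from
$P_N(\,\cdot\,|W_N)$. If the $Z_{\sigma_i}$ were independent given $\cG$, they would remain
so given the set of selected indices. Hence, by Corollary \ref{cor4.3}, the law of the list
is within $CJK^{-2/5}+o(1)$ of $P_N(\,\cdot\,|W_N)^{\otimes J}$. The list equals
$(Y_{\tau_1},\dots,Y_{\tau_J})$ with probability at least $1-4\ve$. Letting $N\to\infty$,
$K\to\infty$ and $\ve\to0$ proves the first assertion.

The second follows from the first, since w.h.p.\ $Y_0\notin U_N$, and the above ratios show
that $\rho_N$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By stationarity, $\bbE S_N(A,B)=|A|P_N(B)/r_N+o(1)$. So Proposition \ref{prop4.4} applies
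with $G_N=0$, and together with \eqref{jensen} it gives (i).

For (ii) we check \eqref{second}. Take $c$ from Lemma \ref{lem3.1} with $\delta=1$. By
\eqref{types}, $1/r_N\le(N+1)^me^{NI_N}$. So the pairs of times at a distance between $1$ and
$e^{cN/2}$ contribute to the second factorial moment of $S_N(A,B)$ at most
\[
Cr_N^{-1}e^{cN/2}(N+1)^{2m}e^{-N(I_N+c)}\to0.
\]
For $d>e^{cN/2}$ we have $N\varrho(d)\to0$ uniformly, and so
\[
P\{Y_0\in B,\ Y_d\in B\}\le(1+\varrho(d))^NP_N(B)^2=(1+o(1))P_N(B)^2.
\]
Thus the means in Proposition \ref{prop4.4} are the constants $(1-\rho)|A|$ and $\rho|A|$.
This is the asserted convergence. The number of points of the first limit process before
the first point of the second has the law $\Geo(\rho)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

\subsection{One particle}
Let $\nu$ be the spectral measure of $\zeta-p$. Then
\[
v(T)=\int\Big(\frac{\sin(Ty/2)}{Ty/2}\Big)^2d\nu(y),\qquad
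|\Cov(\xi_0,\xi_t)|\le\int\min\Big(1,\frac C{|ty|}\Big)d\nu(y).
\]
The inequality holds because the density of $\omega$ has bounded variation. Since $v(T)\to0$
we have $\nu\{0\}=0$. So A1 holds, and hence A2. The first formula gives
\[
c\,\nu[-T^{-1},T^{-1}]\le v(T)\le\nu[-T^{-1/2},T^{-1/2}]+4/T.
\]
Therefore (a) is equivalent to
\begin{equation}\label{spec}
\nu[-y,y]\log(1/y)\to0\quad\text{as }y\downarrow0.
\end{equation}
Splitting the second integral at $|y|=t^{-1/2}$, we see that \eqref{spec} implies
$\varrho(t)\log t\to0$.

Jumps from $1$ to $0$ are called exits, and jumps from $0$ to $1$ entrances. Both have
intensity $\kappa$, and $\kappa>0$ by A1. Let $P^\circ$ be the Palm law of $\xi$ at an exit or
at an entrance, placed at time $0$. We use Campbell's formula (see \cite[Chapter 13]{DV}):
the expected sum of a functional over the exit times is $\kappa$ times the integral over time
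of its Palm expectation, and likewise for entrances. Under $P^\circ$ the process $\zeta$ has
its own Palm law, and $\omega$ is independent of it, with the size-biased density.

By the ergodic theorem, a.s.\ the averages of $\zeta$ tend to $p$ in both directions of time,
and $\zeta$ has $O(T)$ jumps in $[-T,T]$. These events are shift invariant, so they hold
$P^\circ$-a.s.\ too. In particular, $P^\circ$-a.s.
\begin{equation}\label{weak}
\int f(x)(\zeta_{tx}-p)\,dx\to0\quad\text{as }|t|\to\infty,
\end{equation}
uniformly for $f$ in compact subsets of $L^1(\bbR)$. We claim that, as $|t|\to\infty$ and
$h\to0$,
\begin{equation}\label{palm}
P^\circ\{\xi_t=1\}\to p,\qquad
P^\circ\{\text{another jump in }[-h,h]\cup[t-h,t+h]\}\to0.
\end{equation}
The first limit is \eqref{weak}, with $f$ the density of $\omega$. For the second, fix
$\zeta$ and $b>0$. The speeds $\omega\le b$ for which $\xi$ jumps in $[t-h,t+h]$ form a set
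of measure at most $(2bh/|t|)\,O(b|t|)=O(h)$. Since $\omega$ has a density and the jump at
$0$ is isolated, the claim follows.

\subsection{The geometric law}
Independent stationary processes a.s.\ have no common jumps, so $Y$ moves by unit steps.
W.h.p.\ there is no integer $n\le T_N$ with $Y_n\ge\theta$ and $Y_{n+1}\ge\theta$. To see this,
fix $a'\in(a,1)$, and use Lemma \ref{lem3.1} for values in $[\theta,a'N]$ and \eqref{types}
for larger ones. Also, w.h.p.\ $Y<\theta$ on $[0,1]$, since $P\{Y_0\ge\theta\}$ and the mean
number of jumps to $\theta$ in this interval are exponentially small. Together with Lemma
\ref{lem3.3} this gives
\begin{equation}\label{below}
\text{w.h.p.\ }Y_t<\theta\text{ for all }t\in[0,T_N-3]\text{ outside }
\bigcup_{j\ge1}[\tau_j,\tau_j+\delta_N].
\end{equation}

The same argument applies to $Y'$, with the level $\theta-K$ and the times $\sigma_i$. Let
$b_i$ be $\theta$ minus the maximum of $Y'$ on $[\sigma_i,\sigma_i+\delta_N]$. Then w.h.p.\
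$F_i=\{e:\ 0\le e\le K,\ e\ge b_i\}$ for $i\le n$, and the fluctuation which corresponds to
$i$ in Lemma \ref{lem4.1} has the height $Z_{\sigma_i}-b_i$. Here $q_i$ is a number which
tends to $a$. For $|e-Kq_i|\le K^{3/5}$ and large $N$,
\begin{equation}\label{ratio}
P_K(e+1)/P_K(e)=\chi+O(K^{-2/5}),\qquad\text{where }\chi<1.
\end{equation}

Call $i$ inner if $|b_i-Kq_i|\le\frac34K^{3/5}$. If $i$ is not inner, then by \eqref{ratio}
the values $e\in E_i$ with $|e-Kq_i|\le\frac12K^{3/5}$ have total probability at most
$p_i\exp(-cK^{3/5})$. By \eqref{small} and Lemma \ref{lem4.1}, for large $K$ the first $J$
selected indices are inner with probability at least $1-5\ve$. For an inner index,
\eqref{ratio} shows that the law of $Z_{\sigma_i}-b_i$, given $\cG$ and selection, tends to
$\Geo(1-\chi)$ uniformly as $K\to\infty$. Assertion (i) now follows from Corollary
\ref{cor4.3}, by completing the list of these variables as in the proof of Theorem
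\ref{thm1}.

\subsection{The first moment}
A jump of $Y$ from $\theta$ to $\theta-1$ at time $s$ is \emph{final} if $Y<\theta$ on
$[s,s+1]$. Let $S_N'(A)$ count the final jumps with $r_Ns\in A$. By \eqref{below}, w.h.p.\
each interval $[\tau_j,\tau_j+\delta_N]$ before $T_N/2$ contains exactly one final jump, and
there are no others. Also $r_NT_N\to\infty$, and w.h.p.\ $Y$ does not visit $\theta$ within
distance $1$ of a given time. Hence $S_N(A)=S'_N(A)$ w.h.p.

Write $b_N=\binom{N-1}{\theta-1}p^{\theta-1}(1-p)^{N-\theta}$. The jumps from $\theta$ to
$\theta-1$ have intensity
\[
N\kappa b_N=(1+o(1))\,r_N/(1-\chi).
\]
Under their Palm law $P^s$ at time $s$, one particle has the Palm law of an exit at $s$. The
others are independent copies of $\xi$, of which $\theta-1$ are conditioned on $\xi_s=1$ and
$N-\theta$ on $\xi_s=0$. Let $\cE^s$ be the event that the jump is final. For an integer $R$,
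let $\cE_R^s\supset\cE^s$ be the event that $Y<\theta$ on $[s,s+R/N]$.

By \eqref{palm} and the Poisson limit theorem, the process $Y_{s+x/N}-Y_s$, $0\le x\le R$,
converges under $P^s$ to a random walk. This walk steps down at rate $\kappa a/p$ and up at
rate $\kappa(1-a)/(1-p)$, and the ratio of the second rate to the first is $\chi$. So
$P^s(\cE^s_R)$ tends to a number $\vartheta_R$, and $\vartheta_R\downarrow1-\chi$ as
$R\to\infty$.

Next we exclude later returns. The function $\gamma(x)=P\{\xi_0=1,\ \xi_x=0\}$ is continuous,
positive for $x>0$ by A2, and asymptotic to $\kappa x$ at zero. So $N\gamma(i/N)$ is
comparable to $i$ for $1\le i\le N$. The $N-1$ other particles contribute to
$Y_{s+i/N}-Y_s$ a sum of bounded independent terms, with variance at most $Ci$ and mean
\[
-\gamma(i/N)\Big(\frac{\theta-1}p-\frac{N-\theta}{1-p}\Big)\le-ci.
\]
By Bernstein's inequality, $Y_{s+i/N}\ge\theta-ci/2$ with probability at most $Ce^{-c'i}$. The
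number of particles which jump in the next $1/N$ units of time is a sum of independent
indicators with bounded total mean. It reaches $ci/2$ with probability at most $Ce^{-c'i}$.
Summing over $i\ge R$, we obtain
\begin{equation}\label{late}
P^s(\cE^s_R\setminus\cE^s)\le Ce^{-c'R}.
\end{equation}
Thus $P^s(\cE^s)\to1-\chi$ and $\bbE S'_N(A)\to|A|$. In particular, Proposition \ref{prop4.4}
applies.

\subsection{Proof that (a) implies (b)}
By \eqref{second} it suffices to bound the mean number of ordered pairs of final jumps at
times $s,s'\in A/r_N$. Such times are at least $1$ apart. The mean number of pairs of exits,
by any particles, with $(s,s')$ in a given unit square is $O(N^2)$. It is $O(N)$ if both exits
are made by the same particle. Here we use the second moments of $\omega$ and of the number
of jumps of $\zeta$.

The particles which make neither exit are independent of those which do, and their number in
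the region is $\theta+O(1)$ at both times. By Lemma \ref{lem3.1} this has probability at most
$Ce^{-N(I_N+c)}$. So the pairs with $|s-s'|\le e^{cN/2}$ contribute $o(1)$.

Let $|s-s'|>e^{cN/2}$. Then $N\varrho(|s-s'|)\to0$ by (a). So the joint law of the letters of
those particles at $s$ and $s'$ has density $1+o(1)$, uniformly, with respect to the product
law. The pairs made by one particle therefore contribute $O(Nb_N^2r_N^{-2})=O(1/N)$.

For two different particles, Campbell's formula gives the density
\[
N(N-1)\kappa^2\,P^{s,s'}\big(\{Y_s=Y_{s'}=\theta-1\}\cap\cE^s\cap\cE^{s'}\big).
\]
Under $P^{s,s'}$ the particles are independent, one has the Palm law of an exit at $s$,
another that of an exit at $s'$, and the rest are stationary. By the preceding paragraph and
the first limit in \eqref{palm},
\[
P^{s,s'}\{Y_s=Y_{s'}=\theta-1\}=(1+o(1))b_N^2.
\]

On this event, condition on all letters at both times, and consider the windows $(s,s+R/N]$
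and $(s',s'+R/N]$. By \eqref{palm}, w.h.p.\ the two distinguished particles make no further
jump in them. By \eqref{palm} and Campbell's formula, any other particle makes two or more
jumps in their union with probability $o(1/N)$. It jumps in a given subinterval of length
$x/N$ with probability $(\kappa x/\mu_b+o(1))/N$, where $b$ is its letter at the start of that
window, whatever its letter at the start of the other. So the two rescaled paths of $Y$
converge to independent copies of the above random walk. The conditional probability of
$\cE^s\cap\cE^{s'}$ is therefore at most $\vartheta_R^2+o(1)$, uniformly in $s,s'$. Altogether,
\[
\limsup_N\bbE S'_N(A)(S'_N(A)-1)\le|A|^2\vartheta_R^2/(1-\chi)^2.
\]
Letting $R\to\infty$ proves (b). Clearly, (b) implies (c).

\subsection{Proof that (c) implies (a)}
The idea is that slow one-particle averages would influence the rate of fluctuations, which
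by (c) cannot be random.

Put $M=1/r_N$. The spectral measure of $\xi-p$ is $\tilde\nu(B)=\bbE\nu(B/\omega)$. Let
$k(x)=(1-\cos x)/\pi x^2$, so that $\hat k(y)=(1-|y|)_+$, and define
\[
g^i=\int k(x)(\xi^i_{Mx}-p)\,dx,\qquad w=\int\hat k(My)\,d\tilde\nu(y).
\]
Then $|g^i|\le1$, $\Var g^i\le w$ and $w\to0$. For $0\le s\le M$,
\begin{equation}\label{cov}
\Cov(\xi^i_s,g^i)=\int\cos(sy)\,\hat k(My)\,d\tilde\nu(y)\ge w/2.
\end{equation}
We claim that $Nw\to0$. Otherwise $Nw\ge c>0$ along a subsequence. Put
\[
G_N=(Nw)^{-1/2}\sum_{i\le N}g^i.
\]
This variable has mean $0$ and variance at most $1$, and $K$ particles contribute at most
$K/N$ to the variance. So Proposition \ref{prop4.4} applies to $G_N$ and $S'_N=S'_N([0,1])$.
Pass to a limit $(S,G)$; then $\bbE G=0$. By (c) and \eqref{jensen} we have $\Lambda=1$. Thus
$S$ is independent of $G$ and $\bbE S=1=\lim\bbE S_N'$. Hence $S'_N$ is uniformly integrable,
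and for every bounded Lipschitz function $f$,
\begin{equation}\label{campbell}
N\kappa b_N\int_0^M\bbE^s\big(\bbI_{\cE^s}f(G_N)\big)ds=\bbE\big(S_N'f(G_N)\big)\to\bbE f(G).
\end{equation}

We show that $\cE^s$ is asymptotically independent of $G_N$ under $P^s$, uniformly in
$s\in[0,M]$. By \eqref{weak}, the Palm expectation of $|g^i|$ at a jump time in $[0,2M]$ tends
to zero uniformly. So the exiting particle contributes $o(1)$ to $G_N$ in mean. By Campbell's
formula, so do all the particles which jump in $(s,s+R/N]$. Omit the exiting particle from
$G_N$. Replace each of the other jumping particles by an independent copy, conditioned to have
the same letter at $s$ and not to jump in this window. Since $w\to0$, this changes $G_N$ by
$o(1)$ in probability. The new sum is independent of the exiting particle and of all jumps in
the window, and hence of $\cE^s_R$. By \eqref{late},
\[
\bbE^s\big(\bbI_{\cE^s}f(G_N)\big)=(1-\chi)\,\bbE^sf(G_N)+o(1).
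\]
So \eqref{campbell} says that $G_N$ converges in law to $G$ also under the mixture
$M^{-1}\int_0^MP^s\,ds$.

On the other hand, $G_N$ has bounded variance under $P^s$, and by \eqref{cov}
\[
\bbE^sG_N=\frac{\Cov(\xi^1_s,g^1)}{\sqrt{Nw}}
\Big(\frac{\theta-1}p-\frac{N-\theta}{1-p}\Big)+o(1)\ge c'>0
\]
for all $s\in[0,M]$ and large $N$. Under the mixture, therefore, $G_N$ is at least $c'$ plus a
centred variable which is bounded in $L^2$. This gives $\bbE G\ge c'$, a contradiction.

Hence $\tilde\nu[-1/2M,1/2M]\le2w=o(1/N)$. Since $N^{-1}\log M$ has a positive finite limit,
$\tilde\nu$ satisfies \eqref{spec}. So does $\nu$, because
$\tilde\nu[-by,by]\ge P\{\omega\le b\}\,\nu[-y,y]$ for every $b>0$. This is (a), and Theorem
\ref{thm3} is proved. \qed

\section{Applications}\label{sec7}

\subsection{Arbitrary mixing transformations}
Let $T$ be any mixing transformation of a probability space, and divide the space into two
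measurable cells of positive measure. Then A1 and A2 hold, and Theorem \ref{thm1} gives the
geometric law for $T\times\dots\times T$. Neither a rate nor regularity of the cells is needed.
If the correlations of the cells are $o(1/\log n)$, Theorem \ref{thm2} gives the Poisson law.
The entropy of $T$ may be zero, as for horocycle maps. In this example Proposition
\ref{prop4.2} also follows from Lemma \ref{lem3.3} and the recently announced theorem that
mixing implies mixing of all orders \cite{OA}. In the next one it does not.

\subsection{Integrable systems}
Let $x$ and $y$ be independent and uniform on the circle, and let $\xi_n$ be the cell of a
finite partition which contains $x+ny$. The particles are oscillators with random phases and
frequencies. The variables $\xi_n$ are pairwise independent, so $\varrho(n)=0$ for $n\ge1$, and
Theorems \ref{thm1} and \ref{thm2} apply. Yet for an arc of length $p<1/2$, the points $x$,
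$x+ny$ and $x+2ny$ all lie in the arc with probability $p^2/2\ne p^3$, for every $n\ge1$. The
theorems apply in the same way to the skew shift $(x,y)\mapsto(x+y,y+\alpha)$, for every
$\alpha$, with cells determined by $x$.

\subsection{A gas in an arbitrary container}
Let $\zeta_s$ indicate that a billiard trajectory of unit speed lies in a region which occupies
the fraction $p$ of a container. Suppose that the number of crossings of its boundary per unit
time is square integrable, and give the particles Maxwellian speeds. If the billiard is
ergodic, Theorem \ref{thm3} gives the geometric law, with a parameter which does not depend on
the shape of the container or of the region. The exponential law, in contrast, holds exactly
when $v(T)=o(1/\log T)$.

The two laws do separate within the setting of Theorem \ref{thm3}. Let $\zeta_s$ indicate that
$x+ys$ lies in an arc of length $p$. Here $x$ is uniform on the circle, and $y\in(0,1]$ is
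independent of $x$, with $P\{y\le\ve\}=1/\log(e/\ve)$. Time averages converge to $p$. However,
$\zeta$ is constant on $[0,T]$ with probability at least $c/\log T$, and so $v(T)\ge c'/\log T$.
For this system the geometric law holds, while statements (b) and (c) fail.

\end{document}
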